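\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Millimeter Wave Beam Alignment: The Optimal Decay Rate and a Search That Attains It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In millimeter wave beam training, the best of $L$ beam pairs must be found with a fixed number of pilot symbols and without knowledge of the channel gain. For a single path and ideal beam patterns, Liu \emph{et al.} computed the decay rate $I^{ex}$ of the misalignment probability of the exhaustive search, and showed that the hierarchical search has a smaller rate. In this paper, we determine the best decay rate over all adaptive searches: it is exactly $2I^{ex}$, for every $L$. It is attained by a hierarchical search that steers a null towards its accumulated observations and needs neither the signal-to-noise ratio (SNR) nor the channel phase. The result holds uniformly in $L$, and for fixed $L$ we also find the order of the second-order term. We then drop the single-path and ideal-pattern assumptions. For a one-sided search with an orthonormal codebook, the largest multiple of the exhaustive rate that can be guaranteed on every channel is exactly $2L/(L-1+\sum_{k<L}1/k)$.
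\end{abstract}

\section{Introduction}

Millimeter wave (mmWave) links depend on narrow beams at the base station (BS) and the user equipment (UE). These beams are usually aligned by training. The exhaustive search measures every pair of narrow beams equally often, whereas the hierarchical search \cite{alkhateeb,xiao} starts with wide beams and repeatedly refines the most promising one.

Liu \emph{et al.} \cite{liu} compared the two searches under the same pilot budget, for a single path and ideal beam patterns. Let $L$ be the number of narrow beam pairs and $\rho$ the per-symbol SNR of the aligned pair. They proved that the misalignment probability of the exhaustive search decays in the number of pilots at rate
\begin{equation}\label{eq:ex}
I^{ex}=\frac{\rho}{2L},
\end{equation}
and that the hierarchical search is strictly worse, even if its pilots are optimally divided among the levels.

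Later work showed that adaptivity can improve on \eqref{eq:ex}. The Optimized Two-Stage Search (OTSS) of Li \emph{et al.} \cite{otss} scans all pairs and then measures $m$ survivors again. Balancing its two stages gives the rate $\rho/(L-1+m+L/m)$, which is at most $\rho/(L+2\sqrt L-1)$. To our knowledge, this is the best rate previously established for the model of \cite{liu}. Tang \emph{et al.} \cite{tang} applied the successive rejects algorithm \cite{audibert} to non-ideal beam patterns. The searches of \cite{idbs,chiu} are also adaptive, but address other criteria, such as a variable training time or the angular resolution.

Related questions arise outside mmWave communication. Casta\~n\'on \cite{castanon} found optimal fixed-horizon policies when one location is probed at a time and the observation densities are known and symmetric. Compressive binary search \cite{cbs,malloy} locates one nonzero coordinate with a budget that is optimal up to a constant factor \cite{arias}. These results do not give the optimal rate when beams can be shaped freely and the complex path gain is unknown.

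In this paper, we find that rate. The main contributions are as follows.
\begin{itemize}
\item We prove that the optimal decay rate is $\rho/L=2I^{ex}$ (Theorem~\ref{thm:main}). The converse covers all adaptive searches, even those that know the SNR. The optimal search is hierarchical and does not know the SNR. Both bounds are non-asymptotic, and they match to first order even when $L$ exceeds the number of pilots.
\item The optimal search needs amplitude and phase control at each antenna, as assumed in \cite{otss}. We show that a search using only the narrow codewords still achieves $\rho/(L+2)$ (Proposition~\ref{prop:code}), which exceeds the OTSS rate for every $L\ge3$.
\item For arbitrary multi-path channels and non-ideal orthonormal codebooks, we find the exact worst-case gain of a one-sided search over the exhaustive search (Theorem~\ref{thm:multi}). For a two-sided search, we find it up to a factor $1+2/L$.
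\end{itemize}

Several ingredients have precedents. Moving orthogonally to a running sum is a classical strategy in balancing games \cite{spencer}, and locating a source by a null is the principle of monopulse radar. Giving deeper levels a growing safety margin follows \cite{malloy}. Section~\ref{sec:multi} builds on the elimination scheme of \cite{audibert} and on change-of-measure arguments in the style of \cite{kaufmann,carpentier}.

\textit{Notation}: Vectors are in boldface and $(\cdot)^\dag$ is the conjugate transpose. We write $\be_l$ for a standard basis vector, $\mathbf 1_S$ for the indicator vector of a set $S$, and $\bh_S$ for the restriction of $\bh$ to $S$. The function $I_0(v)=\frac1{2\pi}\int_0^{2\pi}e^{v\cos\varphi}d\varphi$ is the modified Bessel function. It satisfies $I_0\ge1$, is increasing for $v\ge0$, and has $\ln I_0(v)=v-O(\ln v)$ as $v\to\infty$.

\section{System Description and Problem Formulation}

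The BS and the UE each have one RF chain, and have $L_T$ and $L_R$ narrow codewords, respectively. We assume that the codewords at each end are orthonormal, as is the case for non-overlapping ideal patterns and for DFT codebooks. We call a pair of narrow codewords a \emph{cell}, so that the $L=L_TL_R\ge2$ cells form a rectangular grid.

As in \cite{liu}, the channel matrix $\mathbf H$ is constant during training, the pilots have constant power $P_T$, and the noise variance is $\sigma^2$. The normalized effective channel of the cell $l=(\mathbf w,\mathbf f)$ is $h_l=\sqrt{P_T}\,\mathbf f\mathbf H\mathbf w^\dag/\sigma$. If each end uses a unit-norm linear combination of its codewords, pilot $t$ produces the output
\begin{equation}\label{eq:model}
y_t=\bb_t^\dag\bh+z_t,\qquad t=1,\dots,n,
\end{equation}
where the $z_t$ are i.i.d.\ $\mathcal{CN}(0,1)$ and the \emph{beam} $\bb_t\in\C^L$ is a Kronecker product of two unit vectors.

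A \emph{search} chooses each beam from the earlier outputs, possibly at random, using a reliable feedback link. After at most $n$ pilots it declares a cell $\hat l$. Its misalignment probability is
\[
p_{miss}(\bh)=\Prb_{\bh}\{\hat l\ne\arg\max\nolimits_l|h_l|\},
\]
and its \emph{decay rate} is $\liminf_{n\to\infty}-\frac1n\ln p_{miss}(\bh)$.

Our converse results hold for the larger class of searches in which $\bb_t$ is any vector with $\|\bb_t\|\le1$. This class contains the ideal wide codewords of \cite{liu}, whatever their phase responses. Indeed, if one path direction is fixed in each cell, a pair of such codewords covering $m$ cells has $|b_l|^2=1/m$ on those cells and $b_l=0$ elsewhere.

Define the \emph{exposure} of cell $l$ as $q_l(t)=\sum_{s\le t}|b_{s,l}|^2$, so that $\sum_lq_l(t)\le t$. Let $\Prb_0$ and $\E_0$ refer to the channel $\bh=\mathbf 0$, under which the outputs are i.i.d.\ $\mathcal{CN}(0,1)$ for every search. The likelihood ratio of $\Prb_{\bh}$ to $\Prb_0$ at time $t$ is
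\begin{equation}\label{eq:lr}
\exp\Big(2\Real\Big(\bh^\dag\sum_{s\le t}\bb_sy_s\Big)-\sum_{s\le t}|\bb_s^\dag\bh|^2\Big).
\end{equation}

\section{Performance Analysis Under the Single-Path Channel Model}

With one path and ideal patterns, $\bh=\alpha\be_l$, where the cell $l$ and the complex gain $\alpha$ are unknown and $|\alpha|^2=\rho>0$. We write
\[
x=\frac{n\rho}{L}=2nI^{ex},\qquad
p^*=\inf\ \sup_{l,\ |\alpha|^2=\rho}p_{miss}(\alpha\be_l),
\]
where the infimum is over all searches, including those that know $\rho$.

\subsection{A Null-Steering Hierarchical Search}

The first term in the exponent of \eqref{eq:lr} can be of order $n$. The following lemma shows that a suitable choice of beams reduces it to order $\sqrt n$, for all channels at once.

\begin{lemma}\label{lem:null}
(i) Let $\bU_0=\mathbf 0$ and $\bU_t=\bU_{t-1}+\mathbf c_ty_t$, where $\mathbf c_t$ is a unit vector orthogonal to $\bU_{t-1}$. Then $\|\bU_t\|^2=\sum_{s\le t}|y_s|^2$.

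(ii) If $Q$ is the total energy of $T\ge1$ independent $\mathcal{CN}(0,1)$ variables and $a>0$, then $\E e^{2a\sqrt Q}\le e^{a^2+2a\sqrt T}$.
\end{lemma}
\begin{proof}
Part (i) is Pythagoras' theorem. For (ii), take $s=a/(a+\sqrt T)$, and use $2a\sqrt Q\le a^2/s+sQ$ and $\E e^{sQ}=(1-s)^{-T}\le e^{sT/(1-s)}$.
\end{proof}

With such beams, the true cell reaches exposure $q$ with probability at most about $e^{-\rho q}$. This suggests discarding each cell once its exposure is about $n/L$.

We group the pilots into $M$ slots of length $N$, with $n=MN$ and one beam per slot. The normalized matched-filter output of a slot is $y=\sqrt N\bb^\dag\bh+z$, and in this subsection exposures are counted in slots. Let $K=\lceil\log_2L_T\rceil+\lceil\log_2L_R\rceil$ and assume that $M>5(K+1)$. For a parameter $0<\eta\le1/5$, set
\[
g_0=\frac{(1-3\eta)(M-5K-5)}{L},\qquad g_k=\frac{g_0}{(1-\eta)^k}.
\]
The search maintains a rectangle $S$ of cells, initially the whole grid. Level $k=1,2,\dots$ proceeds as follows.
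\begin{enumerate}
\item Split the longer side of $S$ as evenly as possible, by a fixed rule, to obtain halves $S_1$ and $S_2$. Set $\bU=\mathbf 0\in\C^2$.
\item Choose a unit vector $\mathbf c\in\C^2$ orthogonal to $\bU$, and use one slot with the beam
\[
\bb=c_1\mathbf 1_{S_1}/\sqrt{|S_1|}+c_2\mathbf 1_{S_2}/\sqrt{|S_2|}.
\]
Replace $\bU$ by $\bU+\mathbf cy$.
\item Repeat step 2 until the cells of a half $S_i$ have exposure at least $g_k+4/|S_i|$. Discard that half (the first, if both qualify) and let $S$ be the other half.
\end{enumerate}
The search ends when one cell remains. Exposures are never reset, and all cells in a half have the same exposure. Since $S_1$ and $S_2$ share a side, each beam is a Kronecker product, as required.

\begin{proposition}\label{prop:ach}
This search uses at most $M$ slots. Let
\[
x_0=(1-3\eta)\Big(1-\frac{5(K+1)}{M}\Big)x .
\]
If $x_0\ge13/\eta^2$, then $p_{miss}(\alpha\be_l)\le e^{-x_0}$ for every $l$ and every $\alpha$ with $|\alpha|^2=\rho$.
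\end{proposition}
\begin{proof}
See Appendix~\ref{app:ach}.
\end{proof}

\subsection{A Lower Bound for All Searches}

\begin{proposition}\label{prop:conv}
Consider any search with $\|\bb_t\|\le1$. Let $\bar p$ be its misalignment probability when $l$ is uniform and $\alpha$ is independent of $l$ and uniform on the circle $|\alpha|^2=\rho$. Then
\begin{align}
\bar p&\ge\tfrac12\exp\Big(-\frac{L}{L-1}x\Big),\label{eq:conv1}\\
\bar p&\ge\frac{I_0(\sqrt{x/L})^{1/2}}{2eL(1+2Lx)}\,e^{-x-\rho}.\label{eq:conv2}
\end{align}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:conv}.
\end{proof}

Bound \eqref{eq:conv1} is an averaging argument of the kind used in \cite{arias}. It leaves open the possibility of saving pilots by never probing one cell. Bound \eqref{eq:conv2} excludes this. Its proof lets the outputs look like pure noise until the second-last candidate is about to be ruled out, and then lets them follow that candidate.

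\subsection{The Optimal Search versus the Exhaustive Search}

\begin{theorem}\label{thm:main}
(i) For fixed $L$ and $\rho$,
\[
\lim_{n\to\infty}-\frac1n\ln p^*=\frac\rho L=2I^{ex}.
\]
A single sequence of searches, not depending on $\rho$, attains this rate for every $\rho>0$.

(ii) For fixed $L$ and $\rho$, as $n\to\infty$,
\[
x-12\sqrt x-O(1)\le-\ln p^*\le x-\tfrac12\sqrt{x/L}+O(\ln x).
\]

(iii) If $L$, $\rho$ and $n$ vary in any way such that $x\to\infty$ and $n/\ln L\to\infty$, then $-\ln p^*=(1+o(1))x$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:ach} with $N=1$ and $\eta=4/\sqrt x$. Since $K\le\log_2L+2$, we have $x_0/x\to1$ in all three parts, so $x_0\ge13x/16=13/\eta^2$ eventually. This gives the lower bounds on $-\ln p^*$. The choice $\eta=n^{-1/3}$ does not depend on $\rho$, and also gives $x_0/x\to1$ and $x_0\ge13/\eta^2$ eventually, for each fixed $L$ and $\rho$.

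Since $p^*$ is at least the infimum of $\bar p$, the upper bounds in (i) and (ii) follow from \eqref{eq:conv2}. For (iii), it suffices to consider subsequences on which $L$ either tends to infinity or is constant. In the first case we use \eqref{eq:conv1}. In the second we use \eqref{eq:conv2} and $\rho/x=L/n\to0$.
\end{proof}

Adaptivity therefore saves exactly 3~dB of training energy over the exhaustive search, asymptotically. The loss of the hierarchical search found in \cite{liu} is not inherent in wide beams. It disappears when sibling beams are combined coherently and the surviving half carries its exposure to the next level.

\begin{remark}
Few feedback rounds are needed. With $M=\lceil5(K+1)/\eta\rceil$ slots and $N\to\infty$, Proposition~\ref{prop:ach} gives at least a fraction $1-4\eta$ of the optimal rate.
\end{remark}

\subsection{Searches Restricted to the Narrow Codewords}

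Suppose that the hardware can form only the codewords of the exhaustive search, so that each $\bb_t$ is a standard basis vector. Use slots as above, with $M=N=\lfloor\sqrt n\rfloor>L$, and set $D=(M-L)/(L+2)$.

All cells are initially active. In round $r=1,2,\dots$, probe each active cell for one slot. Let $Y_l$ be the sum of the outputs of cell $l$ so far, and let $Q$ be the total energy of all outputs so far. Discard every active cell for which
\begin{equation}\label{eq:rule}
r-|Y_l|^2/Q\ge D .
\end{equation}
Stop when at most one cell is active, and declare it (or an arbitrary cell, if none is active).

\begin{proposition}\label{prop:code}
This search uses at most $M$ slots, and its decay rate is at least $\rho/(L+2)$ for every $\rho>0$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:code}.
\end{proof}

By Theorem~\ref{thm:main}, this rate is within a factor $1+2/L$ of the best possible with any beams.

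\section{Performance Analysis Under Multi-Path Channels and Non-Ideal Beam Patterns}\label{sec:multi}

With several paths or with sidelobes, $\bh$ need not be sparse. We now allow every $\bh\in\C^L$ whose sorted moduli satisfy $\mu_1>\mu_2\ge\dots\ge\mu_L$, and define the gaps
\[
\Delta_k=\mu_1-\Big(\frac{\mu_2^2+\dots+\mu_k^2}{k-1}\Big)^{1/2},\qquad k=2,\dots,L .
\]
They satisfy $0<\Delta_2\le\dots\le\Delta_L$. By \cite[Proposition~1]{liu}, the exhaustive search has decay rate $\Delta_2^2/(2L)$. We consider a one-sided search ($L_R=1$), in which every unit vector is a feasible beam.

\begin{theorem}\label{thm:multi}
Let $L_R=1$ and $\lambda_2\ge\dots\ge\lambda_L>0$. There is a sequence of searches whose decay rate is at least $\min_k\lambda_k\Delta_k^2$ for every such $\bh$ if and only if
\begin{equation}\label{eq:iff}
\sum_{k=2}^L\frac{k}{k-1}\lambda_k\le1 .
\end{equation}
In particular, the largest $\lambda$ for which the rate $\lambda\Delta_2^2$ can be guaranteed on every channel is $1/\kappa_L$, where
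\[
\kappa_L=L-1+\sum_{k=1}^{L-1}\frac1k .
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:multi}.
\end{proof}

The guaranteed gain over the exhaustive search is thus $2L/\kappa_L$. It equals $2$ for $L=2$, takes its smallest value, about $1.64$, at $L=5$, and tends to $2$ as $L\to\infty$.

\begin{remark}\label{rem:two}
The necessity of \eqref{eq:iff} is proved for all beams with $\|\bb_t\|\le1$, so it also holds for two-sided searches. In the other direction, ordinary successive rejects \cite{audibert,tang} with suitable stage lengths guarantees $\Delta_2^2/(\kappa_L+2)$ using only the narrow codewords (Appendix~\ref{app:multi}). Hence the best two-sided constant lies between $1/(\kappa_L+2)$ and $1/\kappa_L$.
\end{remark}

\section{Conclusions}

For a single path and ideal beam patterns, we have shown that the optimal decay rate of the misalignment probability is twice that of the exhaustive search, and that a null-steering hierarchical search attains it without knowing the channel gain. We have also found the exact worst-case gain of one-sided searches on arbitrary channels.

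Three constants remain undetermined: the best rate using only the narrow codewords, the two-sided constant of Remark~\ref{rem:two}, and the coefficient of $\sqrt x$ in Theorem~\ref{thm:main}. Our analysis assumes error-free, unquantized feedback. The constants in Proposition~\ref{prop:ach} are not optimized, and we make no claim about performance at short training lengths.

\appendices

\section{Proof of Proposition~\ref{prop:ach}}\label{app:ach}

Each half contains between $1/3$ and $2/3$ of the cells of its parent, and there are at most $K$ levels.

\emph{Number of slots.} We claim that at level $k$, each half $S_i$ starts with exposure below $g_k+4/|S_i|$ and ends with exposure below $g_k+5/|S_i|$. The first statement implies the second, because one slot adds at most $1/|S_i|$. The first statement holds at level $1$. At a later level it follows by induction, since
\[
g_{k-1}+5/|S|<g_k+4/|S_i| .
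\]

Each slot of level $k$ adds exactly $1$ to the total exposure of $S$. Before the last slot of the level, this total is below $|S|g_k+8$. Hence
\begin{equation}\label{eq:len}
\text{level $k$ uses fewer than $|S|g_k+9$ slots.}
\end{equation}

Suppose that the search has $k^*$ levels. Let $s_k$ be the size of $S$ at the start of level $k$, with $s_{k^*+1}=1$. The number of slots equals the total final exposure, which is at most
\begin{align*}
&\sum_{k=1}^{k^*}(s_k-s_{k+1})g_k+g_{k^*}+5(K+1)\\
&\qquad=Lg_0+\sum_{k=1}^{k^*}s_k(g_k-g_{k-1})+5(K+1).
\end{align*}
Now $g_k-g_{k-1}=\eta g_k$ and $s_k\le L(2/3)^{k-1}$. Summing the geometric series bounds the last expression by
\[
Lg_0\Big(1+\frac{\eta}{1/3-\eta}\Big)+5(K+1)=M .
\]

\emph{Misalignment.} Fix the true cell $l$, and write $\rho_N=N\rho$, so that $\rho_Ng_0=x_0$. Let $m_j$ be the size of the half that contains $l$ at level $j$. This is determined by $l$, since the splitting rule is fixed. Put $a_j^2=\rho_N/m_j$. Since $m_j\ge\frac32m_{j+1}$, we have $\sum_{j\le k}a_j^2\le3a_k^2$.

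Let $\mathcal E_k$ be the event that $l$ is discarded at level $k$. On $\mathcal E_k$, the exposure of $l$ is at least $g_k+4/m_k$. For $j\le k$, the sum of $b_{t,l}y_t$ over level $j$ is a coordinate of that level's final $\bU$, divided by $\sqrt{m_j}$. By Lemma~\ref{lem:null}(i), its modulus is at most $\sqrt{Q_j/m_j}$, where $Q_j$ is the output energy of level $j$. Applying \eqref{eq:lr}, with $\sqrt N\bh$ in place of $\bh$, at the end of level $k$ gives
\[
\Prb_{\bh}(\mathcal E_k)\le e^{-\rho_Ng_k-4a_k^2}\,
\E_0\Big[1_{\mathcal E_k}\prod_{j\le k}e^{2a_j\sqrt{Q_j}}\Big].
\]

Under $\Prb_0$ we may draw an independent noise sequence for each level in advance. On $\mathcal E_k$, by \eqref{eq:len}, level $j$ uses at most the first $T_j=\lfloor3m_jg_j+9\rfloor$ terms of its sequence. By independence and Lemma~\ref{lem:null}(ii), the expectation is at most $\exp\sum_{j\le k}(a_j^2+2a_j\sqrt{T_j})$. Moreover,
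\[
2a_j\sqrt{T_j}\le\frac\eta6a_j^2T_j+\frac6\eta
\le\frac\eta2\rho_Ng_j+\frac{3\eta}2a_j^2+\frac6\eta .
\]
Since $3(1+3\eta/2)\le4$, the terms in $a_j^2$ are absorbed by $-4a_k^2$. Using $\rho_Ng_k=x_0+\eta\sum_{j\le k}\rho_Ng_j$ and $\rho_Ng_j\ge x_0\ge13/\eta^2$, we obtain
\[
\ln\Prb_{\bh}(\mathcal E_k)\le-x_0-\sum_{j\le k}\Big(\frac\eta2\rho_Ng_j-\frac6\eta\Big)
\le-x_0-\frac{k}{2\eta}.
\]
Summing over $k$ completes the proof, as $\sum_{k\ge1}e^{-5k/2}<1$.

\section{Proof of Proposition~\ref{prop:conv}}\label{app:conv}

By conditioning on its randomization, we may assume that the search is deterministic. We may also assume that it uses all $n$ pilots. Let $\mathcal F_t$ be generated by $y_1,\dots,y_t$, and put $Y_l(t)=\sum_{s\le t}b_{s,l}y_s$. Averaging \eqref{eq:lr} over $\alpha$ gives the likelihood ratio of cell $l$,
\[
\Lambda_l(t)=e^{-\rho q_l(t)}I_0\big(2\sqrt\rho\,|Y_l(t)|\big)\ge e^{-\rho q_l(t)},
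\]
and
\begin{equation}\label{eq:bayes}
L\bar p=\E_0\sum_{l\ne\hat l}\Lambda_l(n).
\end{equation}
By Jensen's inequality, the sum is at least $(L-1)e^{-\rho n/(L-1)}$. This proves \eqref{eq:conv1}. We prove \eqref{eq:conv2} in three steps.

\emph{Step 1: a stopping time.} Put $\beta=\ln I_0(\sqrt{x/L})\ge0$ and $\Gamma=(x+\beta/L)/\rho$. Let $\tau$ be the last $t\in\{0,\dots,n\}$ at which at least two cells have $q_l(t)\le\Gamma$. Exposures are nondecreasing and $q_l(t+1)$ is $\mathcal F_t$-measurable, so $\tau$ is a stopping time.

If $\tau<n$, at most one cell has $q_l(\tau+1)\le\Gamma$. We can therefore choose distinct $\mathcal F_\tau$-measurable cells $i,j$ with $q_i(\tau),q_j(\tau)\le\Gamma$, such that, if $\tau<n$, every $l\ne i$ has $q_l(\tau+1)>\Gamma$. In that case $\tau+1\ge(L-1)\Gamma+q_i(\tau)$, and hence
\begin{align}
\rho\big(q_i(n)+q_j(n)-q_j(\tau)\big)&\le\rho\big(q_i(\tau)+n-\tau\big)\nonumber\\
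&\le\rho\big(n+1-(L-1)\Gamma\big)\nonumber\\
&\le x+\rho-\beta/2 .\label{eq:left}
\end{align}
At least one of $i,j$ differs from $\hat l$, so \eqref{eq:bayes} gives
\begin{equation}\label{eq:min}
L\bar p\ge\E_0\min\{\Lambda_i(n),\Lambda_j(n)\}.
\end{equation}

\emph{Step 2: the likelihoods at time $\tau$.} Fix a cell $l$, and let $\nu$ be the last $t\le\tau$ with $q_l(t)\le\Gamma$. This is also a stopping time. Put $Z=Y_l(\nu)+\sqrt{\Gamma-q_l(\nu)}\,\zeta$, where $\zeta$ is an independent $\mathcal{CN}(0,1)$ variable. For every $a\in\C$,
\[
\E_0\big[e^{2\Real(\bar aZ)-|a|^2\Gamma}\,\big|\,\mathcal F_\nu\big]
=e^{2\Real(\bar aY_l(\nu))-|a|^2q_l(\nu)} .
\]
The right side has mean $1$ by optional stopping, so $Z\sim\mathcal{CN}(0,\Gamma)$. Averaging the same identity over $|a|^2=\rho$ gives
\[
\E_0\big[I_0(2\sqrt\rho|Z|)\,\big|\,\mathcal F_\nu\big]=e^{\rho\Gamma}\Lambda_l(\nu).
\]
If this is below $e^\beta/2$, then by Markov's inequality the event $\{I_0(2\sqrt\rho|Z|)<e^\beta\}$ has conditional probability at least $1/2$. That event equals $\{4\rho|Z|^2<x/L\}$, and its unconditional probability is at most $x/(4L\rho\Gamma)\le1/(4L)$. Therefore
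\[
\Prb_0\{\Lambda_l(\nu)<\tfrac12e^{\beta-\rho\Gamma}\}\le1/(2L).
\]

We have $\nu=\tau$ whenever $q_l(\tau)\le\Gamma$, and $\beta-\rho\Gamma\ge\beta/2-x$. By a union bound over $l$, the event
\[
\mathcal G=\big\{\min\{\Lambda_i(\tau),\Lambda_j(\tau)\}\ge\tfrac12e^{\beta/2-x}\big\}\in\mathcal F_\tau
\]
has $\Prb_0(\mathcal G)\ge1/2$.

\emph{Step 3: the remaining pilots.} We show that on $\mathcal G$,
\begin{equation}\label{eq:cond}
\E_0\big[\min\{\Lambda_i(n),\Lambda_j(n)\}\,\big|\,\mathcal F_\tau\big]\ge\frac{e^{\beta/2-x-\rho-1}}{1+2Lx}.
\end{equation}
Together with \eqref{eq:min} and $\Prb_0(\mathcal G)\ge1/2$, this proves \eqref{eq:conv2}.

The inequality is clear if $\tau=n$, so let $\tau<n$. Write $\Lambda_j(n)=\Lambda_j(\tau)\int W_\alpha\,\pi(d\alpha)$. Here $\pi$ is the posterior law of $\alpha$ at time $\tau$ given cell $j$, and $W_\alpha$ is the likelihood ratio of the outputs after $\tau$ for the channel $\alpha\be_j$. By concavity of the minimum and a change of measure, the left side of \eqref{eq:cond} is at least
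\[
\int\E_{\alpha\be_j}\big[\min\{\Lambda_i(n)/W_\alpha,\Lambda_j(\tau)\}\,\big|\,\mathcal F_\tau\big]\,\pi(d\alpha).
\]
Under the channel $\alpha\be_j$,
\[
\ln W_\alpha=\rho\big(q_j(n)-q_j(\tau)\big)+V,\quad V=2\Real\sum_{t>\tau}\bar\alpha b_{t,j}z_t .
\]
Given $\mathcal F_\tau$, the martingale sum $V$ has mean zero and variance at most $2\rho n=2Lx$. By Cantelli's inequality, $V\le1$ with conditional probability at least $1/(1+2Lx)$. On this event, $\Lambda_i(n)\ge e^{-\rho q_i(n)}$ and \eqref{eq:left} give
\[
\Lambda_i(n)/W_\alpha\ge e^{\beta/2-x-\rho-1}.
\]
On $\mathcal G$, the same lower bound holds for $\Lambda_j(\tau)$. This proves \eqref{eq:cond}.

\section{Proof of Proposition~\ref{prop:code}}\label{app:code}

\emph{Number of slots.} Suppose that round $R$ is started. Let $A_r$ be the set of cells probed in round $r$, and let $r_l$ be the last of the first $R$ rounds in which $l$ is probed. Let $\phi_l(r)$ be the value of $|Y_l|^2/Q$ after round $r$, with $\phi_l(0)=0$. Since $l$ was still active after round $r_l-1$,
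\begin{equation}\label{eq:alive}
r_l-1<D+\phi_l(r_l-1).
\end{equation}

The Cauchy--Schwarz inequality gives
\[
\frac{\|\mathbf Y+\mathbf y\|^2}{Q+\|\mathbf y\|^2}\le\frac{\|\mathbf Y\|^2}{Q}+1 .
\]
Hence, for any $B\subseteq A_r$, the sum $\sum_{l\in B}\phi_l$ grows by at most $1$ in round $r$ (for $r=1$ this is immediate). Take $B=A_{r+1}$ and put $F_r=\sum_{l\in A_r}\phi_l(r-1)$. Then, for $r<R$,
\[
F_{r+1}\le F_r+1-\sum_{l:\,r_l=r}\phi_l(r-1).
\]
Summing over $r<R$ and using $F_1=0$, we get
\[
\sum_l\phi_l(r_l-1)\le R-1 .
\]
At least two cells have $r_l=R$. Adding \eqref{eq:alive} for two of them gives $2(R-1)<2D+R-1$, that is, $R-1<2D$. Adding \eqref{eq:alive} for all cells then gives
\[
\sum_lr_l<L(D+1)+2D=M .
\]

\emph{Misalignment.} An error requires the true cell $l$ to be discarded. At that time, let $\mathbf y$ be the vector of all outputs, $\mathbf z$ the vector of noises, and $\mathbf a$ the indicator vector of the slots that probed $l$. The left side of \eqref{eq:rule} is the squared distance from $\mathbf a$ to the complex line spanned by $\mathbf y$. Since $\mathbf y=\sqrt N\alpha\mathbf a+\mathbf z$, it is at most $\|\mathbf z\|^2/(N\rho)$.

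An error therefore requires the noise energy in $M$ slots to be at least $N\rho D$. For each $s\in(0,1)$, this has probability at most $(1-s)^{-M}e^{-sN\rho D}$. Since $M=o(n)$ and $ND/n\to1/(L+2)$, letting $s\uparrow1$ proves the claim.

\section{Proof of Theorem~\ref{thm:multi} and Remark~\ref{rem:two}}\label{app:multi}

\emph{Sufficiency.} Put $R_k=\lfloor n\lambda_kk/(k-1)\rfloor$ and $R_{L+1}=0$, so that $R_2\ge\dots\ge R_L$. The search has stages $k=L,\dots,2$. Stage $k$ starts with a set $A$ of $k$ active cells and with $\bU=\mathbf 0\in\C^A$, and has $R_k-R_{k+1}$ rounds.

In round $r$, choose a unit vector $\mathbf u_r\in\C^A$ whose span contains $\bU$. Use as beams the $k-1$ vectors of an orthonormal basis of the orthogonal complement of $\mathbf u_r$ in $\C^A$, and add $\bb_ty_t$ to $\bU$ after each pilot. By \eqref{eq:iff}, the total number of pilots is
\[
\sum_{k=2}^L(k-1)(R_k-R_{k+1})=\sum_{k=2}^LR_k\le n .
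\]
At the end of stage $k$, consider all $R_k$ rounds so far, including those of earlier stages. Restrict each $\mathbf u_r$ to $A$ and normalize it to obtain a unit vector $\mathbf v_r\in\C^A$, chosen arbitrarily if the restriction is zero. Discard a cell $l\in A$ that minimizes
\[
p_l=\frac1{R_k}\sum_r|v_{r,l}|^2 .
\]
Since $\sum_{l\in A}p_l=1$, the discarded cell has $p_l\le1/k$.

Suppose that the best cell $l$ is discarded at stage $k$. Put $\omega=\|\bh_{A\setminus\{l\}}\|$, so that $\omega\le\sqrt{k-1}\,(\mu_1-\Delta_k)$. For any unit $\mathbf v\in\C^A$, we have $|\mathbf v^\dag\bh_A|\le\mu_1|v_l|+\omega\sqrt{1-|v_l|^2}$, and so
\[
\dist(\bh_A,\C\mathbf v)^2\ge\big(\mu_1\sqrt{1-|v_l|^2}-\omega|v_l|\big)^2 .
\]
The triangle inequality in $\mathbb R^{R_k}$ now gives
\begin{align}
\Big(\frac1{R_k}\sum_r\dist(\bh_A,\C\mathbf v_r)^2\Big)^{1/2}
&\ge\mu_1\sqrt{1-p_l}-\omega\sqrt{p_l}\nonumber\\
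&\ge\sqrt{\frac{k-1}k}\,\Delta_k .\label{eq:geo}
\end{align}
A round $r$ with active set $A'\supseteq A$ contributes $\dist(\bh_{A'},\C\mathbf u_r)^2$ to $\sum_t|\bb_t^\dag\bh|^2$, and this is at least $\dist(\bh_A,\C\mathbf v_r)^2$. Hence, on the misalignment event,
\[
\sum_t|\bb_t^\dag\bh|^2\ge\min_kR_k\frac{k-1}k\Delta_k^2=n\min_k\lambda_k\Delta_k^2-O(1).
\]

Each beam is orthogonal to the current $\bU$, so Lemma~\ref{lem:null}(i) applies within each stage. Summing over the stages and using the Cauchy--Schwarz inequality gives $\|\sum_t\bb_ty_t\|\le\sqrt{LQ}$, where $Q$ is the total output energy. By \eqref{eq:lr} and Lemma~\ref{lem:null}(ii),
\[
\ln p_{miss}(\bh)\le-n\min_k\lambda_k\Delta_k^2+2\|\bh\|\sqrt{Ln}+O(1),
\]
as required.

\emph{Necessity.} For small $\epsilon>0$, define $\bh^0$ by $h^0_1=1$ and $h^0_k=1-\epsilon^{2(L+1-k)}$ for $k\ge2$. For $k=2,\dots,L$, put
\[
\mathbf d_k=\be_k-\tfrac1k\mathbf 1_{\{1,\dots,k\}},\qquad\delta_k=\epsilon^{2(L-k)+1},
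\]
and $\bh^k=\bh^0+\delta_k\mathbf d_k$. The best cell of $\bh^0$ is $1$.

As $\epsilon\to0$, all entries of $\bh^k$ are positive. Entry $k$ exceeds each earlier entry by $(1+o(1))\delta_k$, and each later entry is at most $1-\delta_k/\epsilon$. The best cell of $\bh^k$ is thus $k$. Its gaps satisfy $\Delta_j/\delta_k\to1$ for $j\le k$ and $\Delta_j/\delta_k\to\infty$ for $j>k$. Since the $\lambda_j$ are positive and nonincreasing, the decay rate at $\bh^k$ must be at least $(1-o(1))\lambda_k\delta_k^2$.

The Kullback--Leibler divergence of $\Prb_{\bh^0}$ from $\Prb_{\bh^k}$ is $\delta_k^2\,\E_{\bh^0}\sum_t|\bb_t^\dag\mathbf d_k|^2$. By data processing with the event $\{\hat l=1\}$, it is at least
\[
\big(1-p_{miss}(\bh^0)\big)\ln\frac1{p_{miss}(\bh^k)}-\ln2 .
\]
For fixed $\epsilon$ we have $p_{miss}(\bh^0)\to0$. Therefore
\[
\liminf_{n\to\infty}\frac1n\E_{\bh^0}\sum_t|\bb_t^\dag\mathbf d_k|^2\ge(1-o(1))\lambda_k ,
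\]
where $o(1)$ refers to $\epsilon\to0$. The vectors $\mathbf d_k$ are orthogonal, with $\|\mathbf d_k\|^2=(k-1)/k$. Hence $\sum_k\frac k{k-1}|\bb_t^\dag\mathbf d_k|^2\le1$ for every $t$. Summing over $k$ and letting $\epsilon\to0$ gives \eqref{eq:iff}.

The last assertion of the theorem is the case of constant $\lambda_k$, since $\min_k\Delta_k=\Delta_2$ and $\sum_{k=2}^Lk/(k-1)=\kappa_L$.

\emph{Proof of Remark~\ref{rem:two}.} Define $R_k$ as above, with every $\lambda_k$ equal to $1/(\kappa_L+2)$. In stage $k$, probe each active cell until it has $R_k$ samples, and discard the cell whose sample mean has the smallest modulus. This uses $R_2+\sum_kR_k\le n$ pilots.

Suppose that the best cell $l$ is discarded at stage $k$, and let $\bar{\mathbf y}\in\C^A$ be the vector of sample means. Then $|\bar y_l|^2\le\|\bar{\mathbf y}\|^2/k$. The argument for \eqref{eq:geo}, applied to the single vector $\bar{\mathbf y}/\|\bar{\mathbf y}\|$, gives
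\[
R_k\|\bar{\mathbf y}-\bh_A\|^2\ge R_k\frac{k-1}k\Delta_k^2\ge\frac{n\Delta_2^2}{\kappa_L+2}-O(1).
\]
If the samples of all cells are drawn in advance, the left side is at most the energy of $L$ independent $\mathcal{CN}(0,1)$ variables. The Chernoff bound of Appendix~\ref{app:code} and a union bound over $k$ complete the proof.

\end{document}
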